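\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Main}{Main Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Central elements of the free alternative algebra]{On the Shestakov--Sverchkov elements in the center of the free alternative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shestakov and Sverchkov found a series of central elements $u_n$ in the free alternative algebra of characteristic $0$. Using an invariant bilinear form, we obtain the centrality, skew-symmetry and uniqueness of these elements from one short induction. We also prove that they generate nuclear ideals with zero multiplication, and that $u_n\neq0$ exactly when $n=5$ or $n$ is divisible by $4$. This corrects the original theorem, which asserts that $u_{4m+1}\neq 0$ for all $m\geq1$.
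\end{abstract}

\maketitle

\section{An Introduction}

No generating set is known for the center of the free alternative algebra, and explicit central elements are hard to find. Examples are due to Dorofeev, Shelipov, Shestakov, Filippov, Hentzel and Peresi, and Shestakov and Zhukavets; see \cite{Dor,F,HP,ShZh} and the survey in \cite[Section 4]{SS}. Shestakov and Sverchkov \cite{SS} added the following series.

Let $A=Alt[X]$ be the free alternative algebra on an infinite set $X$ over a field $F$ of characteristic $0$. Let $M=SMalc[X]$ be the space of {\em Malcev polynomials}, generated by $X$ under commutation. For $f(x,y,\ldots)$ linear in $x$ and $y$, put $\delta f=f(a^2,a,\ldots)-f(a,a^2,\ldots)$. With left-normed commutators, define
\[
u_n=u_n(a;x_1,\ldots,x_n)=\delta([x,x_1,\ldots,x_{n-1}],\,y,\,x_n),\qquad n\geq 1.
\]
Up to sign, this is the element $u_n$ of \cite{SS}.

\begin{Main}
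\begin{enumerate}
\item[(a)] The element $u_n$ lies in the center of $A$. It is skew-symmetric in $x_1,\ldots,x_n$, and it vanishes when some $x_i$ is replaced by a commutator.
\item[(b)] If $f(x,y,x_1,\ldots,x_n)\in M$ is multilinear and is zero in the free associative algebra, then $\delta f\in Fu_n$.
\item[(c)] The ideal generated by $u_n$ lies in the associative center of $A$ and has zero multiplication.
\item[(d)] $u_n\neq 0$ if and only if $n=5$ or $n$ is divisible by $4$.
\end{enumerate}
\end{Main}

This is the theorem of \cite{SS}, with one exception. There it is asserted that $u_{4m+1}\neq0$ for every $m\geq 1$. {\em That assertion is false for $m\geq2$} (Proposition \ref{odd}), so the theorem cannot be proved as it was stated. We prove all its other assertions.

The proof in \cite{SS} passes through a long list of $\delta$-identities and uses a result of Sverchkov on nuclear ideals. We need neither. We pair $u_n$ with one more variable $z$ by means of an invariant form. The result is skew-symmetric in $x_1,\ldots,x_n,z$, and centrality means that it vanishes when $z$ is a commutator. A single induction (Proposition \ref{key}) then gives (a), (b), and the vanishing for $n=4m+2,\,4m+3$.

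A four-dimensional superalgebra shows that $u_{4m}\neq0$ for all $m$. The exceptional element $u_5$ needs a separate example, on which nothing else depends. In Section 4 we explain why the example used in \cite{SS} cannot serve for any $n$.

\section{The $\delta$-operation and an invariant form}

We write $p\circ q=pq+qp$ and $J(x,y,z)=[[x,y],z]+[[y,z],x]+[[z,x],y]$, and $[A,A]$ is the linear span of the commutators. Operators act on the right:
\[
pD_y=[p,y],\qquad p\Delta_{y,z}=(p,y,z).
\]
We use the following classical facts \cite{ZSSS}. The operators $D_y$ and $\Delta_{y,z}$ are {\em Jordan derivations}, that is, derivations of the product $\circ$, and
\begin{gather}
([p,y],y,z)=(p,y,[z,y])=[y,(p,y,z)],\label{i1}\\
J(x,y,z)=6(x,y,z),\label{i2}\\
2[(x,y,z),p]=([x,y],z,p)+([y,z],x,p)+([z,x],y,p).\label{i3}
\end{gather}
In operator form these identities read
\begin{gather}
D_y\Delta_{y,z}=-\Delta_{y,z}D_y=\Delta_{y,[z,y]},\label{o1}\\
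6\Delta_{y,z}=[D_y,D_z]-D_{[y,z]},\label{o2}\\
2\Delta_{x,y}D_z=D_x\Delta_{y,z}-D_y\Delta_{x,z}-\Delta_{[x,y],z},\label{o3}\\
-2D_{(x,y,z)}=\Delta_{[x,y],z}+\Delta_{[y,z],x}+\Delta_{[z,x],y}.\label{o4}
\end{gather}
Here \eqref{o3} and \eqref{o4} both come from \eqref{i3}. Substituting \eqref{o2} in \eqref{o4}, we get
\begin{equation}\label{o5}
[D_{[x,y]},D_z]+[D_{[y,z]},D_x]+[D_{[z,x]},D_y]=-D_{J(x,y,z)}.
\end{equation}

Let $\la p,q\ra$ be the class of $pq$ in $A/[A,A]$. This form is symmetric, and $\la pq,r\ra=\la p,qr\ra$ by \eqref{i2}. Hence $D_y$ is skew-adjoint, and so is $\Delta_{y,z}$ by \eqref{o2}. In particular, $\la(p,q,r),z\ra$ is skew-symmetric in all four arguments.

The next lemma uses the $T^*$-extension of Bordemann \cite{B}. It expresses the fact that the alternative operad is cyclic in the sense of \cite{GK}.

\begin{Lem}\label{form}
If $\la p,A\ra=0$, then $p=0$.
\end{Lem}
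\begin{proof}
Let $V$ be the dual space of the unital hull of $A$. Make it an $A$-bimodule by $(gy)(w)=g(yw)$ and $(yg)(w)=g(wy)$. The functionals $-(g,y,z)$, $(y,g,z)$ and $-(y,z,g)$ all send $w$ to $g((y,z,w))$, so the split null extension $A\oplus V$ is alternative. The functional $y+g\mapsto g(1)$ vanishes on its commutators.

Take a generator $z$ that does not occur in $p$. Map $A$ to $A\oplus V$ by sending $z$ to $g\in V$ and fixing the other generators. Since $pz\in[A,A]$, we obtain $g(p)=(pg)(1)=0$. As $g$ is arbitrary, $p=0$.
\end{proof}

Fix $a\in A$. For an operator $W$ in the algebra generated by the $D_y$, with adjoint $W^*$, put
\[
\varphi(W)=\la a^2W,a\ra-\la aW,a^2\ra .
\]
Clearly $\varphi(W^*)=-\varphi(W)$. An {\em $N$-word in $y_1,\ldots,y_N\in A$} is an operator
\[
D_{y_1}\cdots D_{y_{i-1}}\,\Delta_{y_i,y_{i+1}}\,D_{y_{i+2}}\cdots D_{y_N},\qquad 1\leq i<N.
\]

\begin{Prop}\label{key}
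Let $N\geq 2$. The function $\varphi$ takes the same value $\varphi_N(y_1,\ldots,y_N)$ on all $N$-words in $y_1,\ldots,y_N$. The function $\varphi_N$ is skew-symmetric, and it vanishes when one of its arguments lies in $[A,A]$. Moreover, $\varphi_N=0$ for $N\equiv0,3\pmod 4$.
\end{Prop}
\begin{proof}
We have $\varphi_2=0$, since $\la a^2\Delta_{y,z},a\ra=\la(a^2,a,y),z\ra=0$ and likewise $\la a\Delta_{y,z},a^2\ra=0$. Let $N\geq3$, and assume the proposition for $N-1$.

Write $W\equiv W'$ if $\varphi(PWQ)=\varphi(PW'Q)$ for all products $P,Q$ of operators $D_y$ having $N-3$ factors in total. By induction, $\Delta_{w,z}\equiv 0$ for $w\in[A,A]$. So \eqref{o1} shows that $D_x\Delta_{y,z}$ is skew-symmetric in $x,y,z$ modulo $\equiv$, and then \eqref{o3} gives
\[
\Delta_{x,y}D_z\equiv D_x\Delta_{y,z}.
\]
Thus the position of $\Delta$ in an $N$-word does not affect $\varphi$. Placing it on any two neighbouring arguments shows that $\varphi_N$ is skew-symmetric.

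The adjoint of an $N$-word in $y_1,\ldots,y_N$ is $(-1)^N$ times an $N$-word in $y_N,\ldots,y_1$. Hence $-\varphi_N=(-1)^{N(N+1)/2}\varphi_N$, and $\varphi_N=0$ for $N\equiv0,3\pmod 4$. In particular, the case $N=3$ is finished.

For $N\geq4$, multiply \eqref{o5} on the right by an $(N-2)$-word and apply $\varphi$. The right side vanishes by induction, so
\begin{equation}\label{cyc}
\varphi_N([x,y],z,\ldots)+\varphi_N([y,z],x,\ldots)+\varphi_N([z,x],y,\ldots)=0.
\end{equation}
Fix $y_1,\ldots,y_{N+1}$. For a permutation $(i,j,k,l,m)$ of $(1,\ldots,5)$ with sign $\varepsilon$, put
\[
c_{ij}=\varepsilon\,\varphi_N([y_i,y_j],y_k,y_l,y_m,y_6,\ldots,y_{N+1}).
\]
This depends only on the set $\{i,j\}$, and \eqref{cyc} says that $c_{ij}+c_{jk}+c_{ki}=0$. Adding these relations for the triples $123$, $124$ and subtracting those for $134$, $234$, we get $c_{12}=c_{34}$. So any two disjoint pairs have the same value. Therefore $c_{12}=c_{23}=c_{31}=c_{45}$. The first three have sum zero, so $c_{12}=0$.
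\end{proof}

\begin{Th}\label{th1}
Statements {\rm (a)} and {\rm (b)} of the Main Theorem hold. Moreover, $u_1=0$, and $u_n=0$ for $n=4m+2,\,4m+3$.
\end{Th}
\begin{proof}
Since $\la(p,q,r),z\ra=\la p\Delta_{r,z},q\ra$, we have
\[
\la u_n(a;x_1,\ldots,x_n),z\ra=\varphi_{n+1}(x_1,\ldots,x_n,z).
\]
By Lemma \ref{form} and Proposition \ref{key}, $u_n$ is skew-symmetric, vanishes on commutators, and is zero for the stated $n$. Furthermore, $\la[u_n,y],z\ra=\la u_n,[y,z]\ra=0$. So $u_n$ commutes with $A$, and then $(u_n,A,A)=0$ by \eqref{i2}. This proves (a).

By \eqref{i2} and \eqref{i3}, the associators of elements of $M$ span an ideal of $M$, and the quotient is a Lie algebra generated by $X$. This quotient maps onto the Lie algebra generated by $X$ in the free associative algebra. The latter is a free Lie algebra, so the map is an isomorphism. Hence in (b) we may assume that $f=(p,q,r)$ with Malcev monomials $p,q,r$. Up to sign there are two cases, in which $P,Q,R$ denote products of operators $D_w$ with Malcev monomials $w$.

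{\it Case 1: $p=xP$, $q=yQ$.} Then $\la\delta f,z\ra=\varphi(P\Delta_{r,z}Q^*)$. If $r$ or one of the monomials $w$ is a commutator, this is zero. Otherwise it is $\pm\la u_n,z\ra$, with a sign independent of $z$.

{\it Case 2: $p=[xP,yQ]R$.} Then $\la f,z\ra=\la xPD_hQ^*,y\ra$, where $h=(z,q,r)R^*$. By \eqref{i3}, $h$ is a linear combination of associators. By \eqref{o4}, $PD_hQ^*$ is therefore a linear combination of words with a commutator among their arguments. So $\la\delta f,z\ra=0$.

In both cases Lemma \ref{form} gives $\delta f\in Fu_n$.
\end{proof}

\section{Nuclear ideals and the nonzero elements $u_n$}

The first proposition follows the argument of \cite{SS}.

\begin{Prop}\label{ideal}
Statement {\rm (c)} of the Main Theorem holds.
\end{Prop}
\begin{proof}
The map $d(y)=u_n(a;x_1,\ldots,x_{n-1},y)$ is a Jordan derivation with central values, and it vanishes on $[A,A]$. Hence
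\[
0=d([y^2,z])=d(y\circ[y,z])=2d(y)[y,z].
\]
Linearizing, $d(y)[w,z]=-d(w)[y,z]=0$ for $w\in[A,A]$. By \eqref{i2}, $u_n$ annihilates all associators. So the ideal $Fu_n+u_nA$ lies in the associative center. Its square is zero, because $u_n$ is itself a difference of associators.
\end{proof}

For (d) we use superalgebras, as in \cite{Sh,ShZh,SS}. Multilinear identities of alternative algebras hold in alternative superalgebras with the usual sign rule, and $[\,,]$ and $\circ$ now denote the super-operations. For an odd element $x$, put
\[
t=[x,x],\quad s=[t,x],\quad D=D_x,\quad E=D_t,\quad \Delta=\Delta_{x,x}.
\]
By \eqref{o2}, $6\Delta=2D^2-E$. Hence $xE=-s$ and $x\Delta=s/2$.

We also record a consequence of \eqref{o2} and Proposition \ref{key}. If $W$ is a product of operators $D_y$ and of $k\geq1$ operators $\Delta_{y,z}$, with arguments $y_1,\ldots,y_N$ in this order, then
\begin{equation}\label{many}
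\varphi(W)=3^{1-k}\varphi_N(y_1,\ldots,y_N).
\end{equation}

\begin{Lem}\label{crit}
Put $W=\Delta^mD\Delta^m$ if $n=4m$, and $W=\Delta^{2m+1}$ if $n=4m+1$. If $u_n=0$, then $W$ is a Jordan superderivation for every odd element $x$ of every alternative superalgebra.
\end{Lem}
\begin{proof}
Replace the letters $x$ in $W$ by $x_1,\ldots,x_{n+1}$ and skew-symmetrize, obtaining an operator $\widetilde W$ on $A$. There are $2m+1$ skew-adjoint factors, and reversing their order permutes the variables evenly. So $\widetilde W^*=-\widetilde W$. If $u_n=0$, then \eqref{many} gives $0=\varphi(\widetilde W)=2\la a^2\widetilde W,a\ra$ for all $a$. Linearizing in $a$, we get
\[
\la a^2\widetilde W-a\circ(a\widetilde W),z\ra=0.
\]
By Lemma \ref{form}, $\widetilde W$ is a Jordan derivation. Superize this identity and put all $x_i=x$.
\end{proof}

\begin{Prop}\label{even}
$u_{4m}\neq0$ for all $m\geq1$.
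\end{Prop}
\begin{proof}
We use a bimodule found by Pisarenko (see \cite[Section 2.3]{ShT}). Take the unital superalgebra with even basis $1,w_0$ and odd basis $x,w_1$, where
\[
x^2=1,\quad w_0x=w_1,\quad w_1x=2w_0,\quad xw_0=0,\quad xw_1=w_0,\quad w_iw_j=0.
\]
The only nonzero associators of basis elements are
\begin{gather*}
(w_0,x,x)=-(x,w_0,x)=(x,x,w_0)=w_0,\\
(w_1,x,x)=(x,w_1,x)=(x,x,w_1)=w_1,
\end{gather*}
so it is alternative. For $W=\Delta^mD\Delta^m$ we find $xW=0$, $w_0W=w_1$ and $w_1W=3w_0$. Hence $(w_0\circ x)W=3w_0$, whereas a superderivation would give $\pm w_1\circ x=\pm w_0$. Apply Lemma \ref{crit}.
\end{proof}

\begin{Prop}\label{odd}
$u_{4m+1}=0$ for all $m\geq2$.
\end{Prop}
\begin{proof}
The trilinear form $\Theta(p,q,r)=\la p\circ q,r\ra$ is symmetric and is invariant under skew-adjoint Jordan derivations. For three such derivations $\alpha,\beta,\gamma$ we have $a^2\alpha\beta=a\circ a\alpha\beta+a\alpha\circ a\beta$, whence
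\begin{equation}\label{theta}
\varphi(\alpha\beta\gamma)=-\la a^2\alpha\beta,a\gamma\ra+\la a\alpha\beta,a\circ a\gamma\ra=-\Theta(a\alpha,a\beta,a\gamma).
\end{equation}
Let $G$ be the Grassmann algebra on $\xi_1,\xi_2,\ldots$, and extend all multilinear maps to the superalgebra $\mathcal A=A\otimes G$. Let $x\in\mathcal A$ be any odd element and $a,b\in\mathcal A$ any even elements, and put $v=a\Delta$.

\smallskip
{\it Step 1: $\Delta ED=0$.} By \eqref{o5}, $D_s=DE-ED$. So by \eqref{o2} the operator $H=\Delta_{t,x}$ equals $\frac13(ED-DE)$. By \eqref{o1}, $D_y\Delta_{y,z}+\Delta_{y,z}D_y=0$. Put $z=x$. Taking $y=t$, and then linearizing in $y$ at the pair $t,x$, we get
\[
EH+HE=0,\qquad E\Delta+\Delta E+DH-HD=0.
\]
These equalities say that $E^2D=DE^2$ and $E^2=2DED$. Hence
\[
6\Delta ED=2D^2ED-E^2D=DE^2-E^2D=0.
\]

{\it Step 2: $\Theta(v\Delta,v\Delta,s)=0$.} Since $t$ is a commutator, \eqref{many}, \eqref{theta} and Proposition \ref{key} give
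\[
\Theta(bE,b\Delta,b\Delta)=0,\qquad \Theta(bE,bE,b\Delta)=0.
\]
Linearize in $b$ and substitute $x$ for the new variable. As $xE=-s$ and $x\Delta=s/2$, we obtain
\[
\Theta(b\Delta,b\Delta,s)=\Theta(bE,b\Delta,s)=\tfrac14\Theta(bE,bE,s).
\]
Now take $b=v$. By Step 1 and invariance, $\Theta(vE,vE,tD)=-2\Theta(vED,vE,t)=0$.

\smallskip
{\it Step 3: $\Theta(v\Delta,v\Delta,v\Delta)=\Theta(v\Delta,v\Delta,v)=0$.} The function $\varphi_6(y_1,\ldots,y_6)$ on $A$ is cubic in $a$. Let $\Phi(p,q,r;y_1,\ldots,y_6)$ be its polarization, symmetric in $p,q,r$. By \eqref{many} and \eqref{theta}, in $\mathcal A$ we have
\[
\Phi(v,v,r;x,\ldots,x)=-9\,\Theta(v\Delta,v\Delta,r\Delta).
\]
Since $aD_a=a^2D_a=0$, we have $\varphi_6(a,y_2,\ldots,y_6)=0$. The linearization of this identity is
\[
\Phi(p,q,r;y,\ldots)+\Phi(p,q,y;r,\ldots)+\Phi(p,y,r;q,\ldots)+\Phi(y,q,r;p,\ldots)=0.
\]
For $p,q\in[A,A]$ the last two terms vanish. So $\Phi(p,q,\cdot\,;\cdots)$ is skew-symmetric in its last seven arguments, and vanishes if one of them is a commutator. This applies to $p=q=v\in[A,A]\otimes G$, and gives the first equality.

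By Step 2, $\Phi(v,v,x;x,\ldots,x)=0$ for every odd $x$. Replace $x$ by $x+a\xi$, where $\xi$ is an unused generator of $G$. This does not change $v=(a,x,x)$. The coefficient of $\xi$ gives $7\,\Phi(v,v,a;x,\ldots,x)=0$, which is the second equality.

\smallskip
{\it Step 4.} Let $\tau_i$ be the operator $\Delta$ acting on the $i$-th factor of $\mathcal A_{\bar0}^{\otimes3}$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $\tau_1,\tau_2,\tau_3$. The symmetric polynomials whose image lies in the kernel of $\Theta$ form an ideal. By polarization, membership in this ideal can be tested on the tensors $a\otimes a\otimes a$. So the ideal contains $e_1$ by invariance, and it contains $e_3^2$ and $e_2e_3$ by Step 3.

Every monomial in $e_1,e_2,e_3$ of odd degree at least $5$ in the $\tau_i$ is divisible by one of these three. Hence the ideal contains $\tau_1^{2m+1}+\tau_2^{2m+1}+\tau_3^{2m+1}$ for $m\geq2$, and
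\[
\varphi(\Delta^{2m+1})=-\Theta(a,a,a\Delta^{2m+1})=0.
\]
Taking $x=\sum_{i=1}^{4m+2}x_i\otimes\xi_i$ and using \eqref{many}, we get $\varphi_{4m+2}=0$. By Lemma \ref{form}, $u_{4m+1}=0$.
\end{proof}

It remains to treat $u_5$. We construct a bimodule from a Lie superalgebra of multiplication operators, in the spirit of P\'erez-Izquierdo and Shestakov \cite{PS}.

\begin{Lem}\label{bimod}
Let $V$ be an anticommutative algebra with product $[c,d]$, and let $B$ be an associative algebra. Suppose that $D_c,S_c,\Delta_{c,d}\in B$ depend linearly on $c,d\in V$ and satisfy
\begin{gather}
\begin{gathered}
{}[S_c,D_d]=S_{[c,d]},\qquad [D_c,D_d]=D_{[c,d]}+6\Delta_{c,d},\\
[S_c,S_d]=D_{[c,d]}+2\Delta_{c,d},
\end{gathered}\label{lie}\\
D_c\Delta_{c,d}+\Delta_{c,d}D_c=0.\label{mal}
\end{gather}
Then there are an alternative algebra $C$, a homomorphism $V\to C^{(-)}$, and a structure of alternative $C$-bimodule on $B$, such that $b\circ c=bS_c$ and $(b,c,d)=b\Delta_{c,d}$ for $b\in B$ and $c,d\in V$.
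\end{Lem}
\begin{proof}
Write the elements of $B\times B$ as $c=(R_c,L_c)$. Define a product and a symmetric bilinear map by
\begin{gather*}
cd=(R_cR_d+[L_c,R_d],\ L_dL_c+[L_d,R_c]),\\
\pi(c,d)=[L_c,R_d]-[R_c,L_d].
\end{gather*}
Suppose that $\pi(c,c)=\pi(c,d)=0$. Put $K=[L_c,R_d]$, $\mu=R_cK-KL_c$ and $\nu=L_cK-KR_c$. Then $cd=(R_cR_d+K,\,L_dL_c-K)$, $dc=(R_dR_c-K,\,L_cL_d+K)$ and $c^k=(R_c^k,L_c^k)$. Expanding, we find
\begin{equation}\label{munu}
\begin{aligned}
\pi(c,cd)&=2\mu+\nu,&\qquad (c,c,d)&=-2(\mu,\mu),\\
\pi(c,dc)&=-\mu-2\nu,& (d,c,c)&=-(\nu,\nu).
\end{aligned}
\end{equation}
If also $\mu=\nu=0$, then $\pi(c^k,d)=0$ for all $k$, since $[L_c^k,R_d]$ and $[R_c^k,L_d]$ both equal $K\sum_{i+j=k-1}R_c^iL_c^j$.

Send $c\in V$ to $\frac12(S_c+D_c,\,S_c-D_c)$, and denote the image again by $V$. By \eqref{lie}, this map preserves commutators, $\pi(V,V)=0$, and $K=-\Delta_{c,d}$ for $c,d\in V$. For such $c,d$ we have $3(\mu+\nu)=\pi(c,[c,d])=0$, and $\mu-\nu=0$ by \eqref{mal}. Thus $\pi(c^k,V)=0$ for all $c\in V$.

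We need a known fact about $A$ (cf.\ \cite{Sh2}): a product of $n$ generators is a linear combination of powers $w^k$ with $w\in M$, $k\leq n$. Indeed, let $A_n$ be spanned by the Jordan products of at most $n$ elements of $M$. Since the $D_y$ are Jordan derivations, $[A_i,A_j]\subseteq A_{i+j-1}$. By \eqref{i2}, the associated graded algebra is then commutative and associative, and the fact follows by polarization.

Let $C_n$ be spanned by the products of at most $n$ elements of $V$. We show by induction that $C_n$ is spanned by powers of elements of $V$. This is clear for $n=2$. If it holds for $n$, then $\pi(C_n,V)=0$. By \eqref{munu}, $\mu=\nu=0$ for $c\in V$ and $d\in C_{n-1}$, and hence $\pi(C_n,C_{n-1})=0$. Now \eqref{munu} holds for all $c,d\in C_{n-1}$. Its linearization shows that associators are skew-symmetric on $C_i\times C_j\times C_k$ whenever $i+j+k\leq n+1$. So all multilinear identities of degree $n+1$ of alternative algebras hold for elements of $V$. By the fact above, $C_{n+1}$ is spanned by powers.

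Thus $C=\bigcup C_n$ is alternative and $\pi(C,C)=0$. Let $c\in C$ act on $B$ on the right by $b\mapsto bR_c$ and on the left by $b\mapsto bL_c$. Then $(b,c,d)=-(c,b,d)=(c,d,b)=-b[L_c,R_d]$, which is skew-symmetric in $c,d$.
\end{proof}

Passing to Grassmann envelopes gives the same lemma for superalgebras.

\begin{Prop}\label{five}
$u_5\neq0$.
\end{Prop}
\begin{proof}
Below, parity is degree modulo $2$. Let $V$ have a basis $c_1,\ldots,c_4$ with $\deg c_i=i$, where $[c_i,c_1]=c_{i+1}$ for $i\leq3$, and $[c_2,c_2]$ and all products of degree above $4$ are zero. Let $\mathfrak L$ have a basis $D_i,S_i$ $(1\leq i\leq4)$ of degree $i$ and $\Delta$ of degree $2$. Define a super-anticommutative bracket by
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
y&D_1&S_1&D_2&S_2&\Delta&D_3&S_3\\ \hline
{}[y,D_1]&D_2+6\Delta&S_2&-D_3&S_3&\frac16D_3&-D_4&S_4\\
{}[y,S_1]&S_2&D_2+2\Delta&S_3&\frac13D_3&-\frac12S_3&S_4&\frac13D_4
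\end{array}
\]
together with $[D_2,\Delta]=\frac13D_4$, $[S_2,\Delta]=\frac13S_4$ and $[D_2,S_2]=0$; brackets of degree above $4$ are zero. The Jacobi identity needs checking only in degrees $(1,1,1)$ and $(2,1,1)$, where it is read off from the table. So $\mathfrak L$ is a Lie superalgebra, generated by $D_1$ and $S_1$. Relations \eqref{lie} hold with $D_{c_i}=D_i$, $S_{c_i}=S_i$ and
\[
\Delta_{c_1,c_1}=\Delta,\qquad \Delta_{c_2,c_1}=-\tfrac13D_3,\qquad \Delta_{c_3,c_1}=-\tfrac13D_4,
\]
where $\Delta_{c,d}$ is super-skew-symmetric and is zero on the remaining pairs.

Identify the enveloping algebra $U$ of $\mathfrak L$ with the supersymmetric algebra $\Sym\mathfrak L$ by symmetrization, which respects the adjoint action. Let $\mathcal Q\subset\Sym^2\mathfrak L$ be spanned by all elements of degree at least $7$ and by
\begin{gather*}
q_1=3\Delta D_2-D_1D_3,\qquad q_2=D_2D_3,\qquad q_3=3\Delta D_3+D_1D_4,\\
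q_4=2S_2D_3+6\Delta S_3-3D_2S_3-2D_1S_4,\qquad q_5=D_2D_4,\qquad q_6=\Delta D_4,\\
q_7=D_2S_4+D_3S_3,\qquad q_8=6\Delta S_4+3D_2S_4+2S_2D_4.
\end{gather*}
The rule $[yy',z]=y[y',z]+(-1)^{|y'|}[y,z]y'$ for odd $z$ gives
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
q&q_1&q_2&q_3&q_4\\ \hline
{}[q,D_1]&\frac32q_2+q_3&-q_5&q_5+3q_6&-2q_7-q_8\\
{}[q,S_1]&\frac12q_4&q_7&\frac12q_8-\frac32q_7&2q_6-q_5
\end{array}
\]
Hence $[\mathcal Q,\mathfrak L]\subseteq\mathcal Q$, and $I=\mathcal QU$ is a two-sided ideal of $U$.

The linearized relation \eqref{mal} asks for the vanishing of the elements $D_c\Delta_{c',d}+(-1)^{|c||c'|}D_{c'}\Delta_{c,d}$ of $\Sym^2\mathfrak L$. On basis elements, these are zero in degree $3$ and are multiples of $q_1$, $q_2$ or $q_3$ in degrees $4$ and $5$. In degree $6$ they contain no $S_i$, so they are combinations of $q_5$ and $q_6$. Thus Lemma \ref{bimod} applies to $B=U/I$.

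Suppose that $u_5=0$, and work in $C\oplus B$ with $x=c_1$ and $b=1+I$. By Lemma \ref{crit}, $\Delta^3$ is a Jordan derivation. Since $\Delta$ is one too,
\[
0=(b\circ x)\Delta^3-b\Delta^3\circ x-b\circ x\Delta^3=3(b\Delta\circ x\Delta)\Delta=\tfrac32\,b\Delta S_3\Delta .
\]
As $[\Delta,S_3]=0$, this means that the element $\Delta^2S_3$ of $\Sym^3\mathfrak L$ lies in $I$.

Because $\mathcal Q$ is invariant, $I$ is spanned by the elements $(\cdots(q\circ y_1)\circ\cdots)\circ y_k$, where $q\in\mathcal Q$ and $y_1\cdots y_k$ is a Poincar\'e--Birkhoff--Witt monomial. In degree $7$ we have $k\leq2$, since $\deg q\geq4$ and there are only two basis elements of degree $1$, both odd. The anti-automorphism of $U$ that extends $y\mapsto-y$ multiplies such an element by $(-1)^k$, and it multiplies $\Sym^j\mathfrak L$ by $(-1)^j$. So the component in $\Sym^3\mathfrak L$ is zero for $k=0,2$, and it is $2qy_1$ for $k=1$. Therefore $\Delta^2S_3$ lies in the product $\mathcal Q\mathfrak L$ taken in $\Sym\mathfrak L$.

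Define a functional $\lambda$ on $\Sym^3\mathfrak L$ by
\[
\begin{array}{c|cccccc}
&\Delta^2S_3&\Delta D_2S_3&D_2^2S_3&D_1D_3S_3&D_1D_2S_4&D_1\Delta S_4\\ \hline
\lambda&2&2&8&6&-6&3
\end{array}
\]
and by zero on the other basis monomials. Up to sign, the only products of a $q_i$ and a basis element that involve these monomials are $q_1S_3$, $q_4D_2$, $q_4\Delta$, $D_1q_7$ and $D_1q_8$. On them $\lambda$ takes the values
\[
6-6,\qquad 12-24+12,\qquad 12-6-6,\qquad -6+6,\qquad 18-18.
\]
So $\lambda(\mathcal Q\mathfrak L)=0$, while $\lambda(\Delta^2S_3)=2$. This is a contradiction.
\end{proof}

Theorem \ref{th1} and Propositions \ref{ideal}--\ref{five} give the following result, which completes the proof of the Main Theorem.

\begin{Th}
The element $u_n$ is nonzero exactly when $n=5$ or $n=4m$, $m\geq1$. For these $n$ it generates a nonzero ideal with zero multiplication in the associative center of $Alt[X]$.
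\end{Th}

\section{Earlier results and an open question}

We compare (d) with the arXiv text of \cite{SS}; we have not seen the full text of the journal version. There $u_{4m}$ and $u_{4m+1}$ are evaluated in superalgebras $T$ that come from Shestakov's modification \cite{Sh3} of an example of Medvedev. The multiplication table given in \cite[Section 3]{SS} shows that $T^2T^2$ annihilates $T$ on both sides. Every $u_n$ vanishes identically in such a superalgebra.

To see this, put $P=D_{x_1}\cdots D_{x_{n-1}}$. Since the factors of $P$ are Jordan derivations, $a^2P=a\circ aP+w$ with $w\in A^2\circ A^2$. Also $(a\circ p,a,z)=(p,a^2,z)$ for all $p,z$. Hence
\[
u_n=(w,a,x_n)\in(A^2A^2,A,A).
\]
So the nonzero values computed in $T$ cannot be correct. Propositions \ref{even} and \ref{five} supply proofs in the cases where nonvanishing is true.

It is shown in \cite{SS} that $u_{4m+1}$ lies in the verbal subalgebra generated by $u_{4m}$. By Proposition \ref{odd}, this has content only for $m=1$. The last question of \cite{SS} reduces to the following one, which we leave open.

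\smallskip
\noindent{\bf Question.} {\it Does every $u_{4m}$ belong to the verbal subalgebra generated by $u_4$?}

\end{document}
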